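\documentclass{article}

\usepackage[top=2.6cm, bottom=3.3cm, left=3.3cm, right=3.3cm]{geometry}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Ab}{\mathcal{A}_g^{\partial<}}
\newcommand{\Ac}{\mathcal{A}_g^{<}}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\Gr}{\mathcal{G}}
\newcommand{\tf}{\mathbf{t}^f}
\newcommand{\htf}{\hat{\mathbf{t}}^f}
\newcommand{\LMO}{\mathit{LMO}^{<}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\act}{\triangleright}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Sp}{Sp}

\begin{document}

\title{Associators of Every Genus and the LMO Functor}
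\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Katz showed that the LMO functor and the elliptic associator of Enriquez agree on two generating tangles in the thickened torus, modulo a homotopy relation which kills every diagram with a loop. We remove this relation: the two invariants are conjugate, on all tangles, by an explicit ratio of two wheels elements. We prove the corresponding formula in every genus.

We also classify the functors from framed braids in a closed surface to symplectic Jacobi diagrams which extend the Kontsevich integral and commute with doubling. Each is obtained from the LMO functor, in exactly one way, by a conjugation and a symplectic change of labels. Up to this equivalence, every associator of every genus $g\ge1$ therefore gives the LMO functor.
\end{abstract}

\tableofcontents

\section{Introduction}

A Drinfel'd associator $\phi$ determines a combinatorial Kontsevich integral $Z$, which is a functor from parenthesized tangles to Jacobi diagrams. Le and Murakami proved that the choice of $\phi$ changes this functor only by a conjugation (\cite{LM96}).

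There are two ways to continue $Z$ to tangles in a thickened surface. The first is algebraic. Humbert (\cite{Humbert}) attached an invariant $Z_e$ of tangles in the thickened torus to every elliptic associator $e$. It is fixed by its values on two braids, called beaks. Elliptic associators arise from the KZB connection, and there is also an explicit one, $e(\phi)$, for each $\phi$ (\cite{CEE}, \cite{Enriquez}). The second way is $3$-dimensional. The LMO functor of Cheptea, Habiro and Massuyeau (\cite{CHM}) was extended to cobordisms containing tangles by Katz (\cite{Katz}), and to surfaces with several boundary components by Nozaki (\cite{Nozaki}). On tangles in a cylinder it gives an invariant $\LMO$ with the same target as $Z_e$.

The main theorem of \cite{Katz} (Theorem 6.2 there) says that $\LMO$ and $Z_{e(\phi)}$ agree on the beaks modulo the homotopy relation. Katz observed that they differ before this quotient is taken, and suggested using the LMO functor to study associators of higher genus. Such associators have since been defined by Gonzalez (\cite{Gonzalez}, see also \cite{CIW}). They were constructed over $\mathbb{C}$ by Taniguchi (\cite{Taniguchi}), and from any Drinfel'd associator by Enriquez and Taniguchi (\cite{ET}). As far as we know, the comparison with the LMO functor has not gone beyond Katz's theorem, which treats one associator, in genus $1$, and only diagrams without loops.

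In this work we remove all three restrictions. First, for every tangle $K$ in the thickened torus we prove the exact formula
\[
Z_{e(\phi)}(K)=W\cdot \LMO(K)\cdot W^{-1},\qquad
W=\Omega(y)\cdot\Omega\Big(\frac{\ad y}{e^{\ad y}-1}\,x\Big)^{-1},
\]
where $\Omega$ is the wheels element. The same formula, with one such factor for each handle, holds in genus $g$ for an explicit associator $e_g(\phi)$ (theorem \ref{thm_exact}). Second, we show that every functor on braids in genus $g$ which extends $Z$ and commutes with doubling comes from $\LMO$ by a unique conjugation and symplectic change of labels (theorem \ref{thm_rigid}). This covers all associators of genus $g$, including the KZB associators and those of \cite{ET}, and gives a genus $g$ version of the theorem of Le and Murakami. The existence of associators of genus $g$ also follows from our proofs, but is not new.

Several ideas come from earlier work. Ordered Jacobi diagrams are treated as a Weyl algebra in \cite{HM09}, and infinitesimal braids in the torus are realized by differential operators on a Lie algebra in \cite{CEE}. Our classification adapts the classical proof that derivations of a Weyl algebra are inner. We use the doubling anomaly of \cite{LM97}, \cite{CHM} and \cite{HM21}, and our calculation of the beaks refines the one in \cite{Katz}. The tree level of the LMO functor was used to construct a symplectic expansion of a surface group in \cite{Massuyeau}.

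The sections are arranged as follows.

In section \ref{sec_tangles} we fix notation for tangles and braids.

In section \ref{sec_jacobi} we recall the categories of Jacobi diagrams and prove a Poincar\'e lemma for them.

In section \ref{sec_LMO} we compute the LMO functor of the beaks exactly.

In section \ref{sec_t} we find the kernel of the map from infinitesimal braids to Jacobi diagrams, for any genus and any number of strands. This replaces Theorem 5.4 of \cite{Katz}, whose case $n=3$ needs a correction (remark \ref{rem_H3}).

In section \ref{sec_main} we state and prove the two main theorems.

\section{Categories of Tangles}
\label{sec_tangles}

This section fixes notation and collects three standard facts about braids. Throughout, $g\ge1$ and $\F$ is a field of characteristic $0$. In a product, the left factor is on top.

Let $q\tilde T$ be the ribbon category of framed oriented tangles in $D^2\times I$, whose objects are non-associative words in $\{+,-\}$. We write
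\[
a_{\omega_1,\omega_2,\omega_3}:(\omega_1\omega_2)\omega_3\to\omega_1(\omega_2\omega_3),\qquad
b:\emptyset\to(+-),\qquad d:(-+)\to\emptyset
\]
for the change of brackets, the cup and the cap. The positive crossing is $c_{\omega_1,\omega_2}$, the negative crossing is $c^{-1}_{\omega_1,\omega_2}:=(c_{\omega_2,\omega_1})^{-1}$, and the positive twist is $\theta$.

Let $\Sigma\supset D^2$ be a closed oriented surface of genus $g$, and let $\Sigma^\partial$ be the complement of a small open disk next to $D^2$. Tangles in $\Sigma\times I$ form a category $q\tilde T_g$. We call a tangle \textbf{local} if it comes from $q\tilde T$. Let $qB_g\subset q\tilde T_g$ be the groupoid of non-empty framed braids whose strands go up. Doubling a component along its framing is denoted by $\Delta$. Doubling and deleting the $i$-th strand are denoted by $\Delta_i$ and $\varepsilon_i$.

Let $P_n$ be the group of framed pure braids on $n$ strands, for some bracketing, and let $N_n$ be the kernel of $P_n\to\pi_1(\Sigma)^n$. Let $\Pi\subset P_2$ consist of the braids whose second strand is vertical with constant framing. For $\gamma\in\Pi$, the class of the first strand in $H:=H_1(\Sigma;\F)$ is denoted by $[\gamma]$.

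\begin{lemma}
\label{lem_braids}
\begin{enumerate}
\item[(a)] $N_n$ is the normal closure of the local pure braids.
\item[(b)] Every braid in $qB_g$ with at least $2$ strands is a product of local braids and of braids obtained from $\Pi$ by repeatedly doubling the second strand.
\item[(c)] Every tangle in $q\tilde T_g$ is a product of local tangles and of braids with arbitrarily oriented strands.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) (\cite{Goldberg}.) The diagonals of $\Sigma^n$ are connected and have codimension $2$. So $N_n$ is normally generated by one meridian of each diagonal and by the twists, and these are local.

(b) By the Fadell--Neuwirth fibrations, $P_n$ is generated by twists and by braids in which a single point moves. After conjugating by a local braid, this is the first point. Its path is a product of loops in $D^2$ and of loops which avoid a small disk containing all the other points.

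(c) Make the height a Morse function, and near each critical level move the tangle into $D^2\times I$.
\end{proof}

\section{Categories of Jacobi Diagrams}
\label{sec_jacobi}

In this section we recall the target categories (\cite{HM09}, \cite{Humbert}, \cite{Katz}), prove two lemmas about them, and define the group which appears in the classification.

\subsection{Ordered Jacobi Diagrams}

Let $x^1,y^1,\dots,x^g,y^g$ be the basis of $H$ given by the beaks of section \ref{sub_beaks}. Let $\langle\cdot,\cdot\rangle$ be the form for which it is a symplectic basis, with $\langle x^k,y^k\rangle=1$. Upper indices $k,l$ always number the handles.

Let $P$ be a pattern, that is, the underlying oriented $1$-manifold of a tangle. We consider vertex-oriented uni-trivalent graphs whose legs either lie on $P$ or are labeled by $H$, with a linear order on the labeled legs. A \textbf{strut} is an edge with two labeled ends, and struts are not allowed. The degree is the number of trivalent vertices plus the number of legs on $P$. The space $\Ab(P)$ is the completed span of these diagrams modulo AS, IHX, STU, STU-like and multilinearity. These spaces form a category $\Ab$ under stacking. The diagrams without labels form the target $\mathcal{A}^\partial$ of the Kontsevich integral. Terms of degree at least $r$ are denoted by $O(r)$.

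We write diagrams as formulas. A Greek index is a free end of an edge, and an index which occurs twice means that two ends are joined. The symbol $f_{\alpha\beta\gamma}$ is a trivalent vertex, $\delta_{\alpha\beta}$ is an edge, $v_\alpha$ is a leg labeled by $v\in H$, and $e^i_\alpha$ is a leg on strand $i$ (with a minus sign if the strand goes down). The STU and STU-like relations become
\begin{equation}
\label{eq_STU}
[e^i_\alpha,e^i_\beta]=f_{\alpha\beta\gamma}e^i_\gamma,\qquad
[v_\alpha,w_\beta]=\langle v,w\rangle\,\delta_{\alpha\beta}.
\end{equation}
If $D_\alpha$ has one free end we put $D_i:=D_\alpha e^i_\alpha$. For example, $v_i$ is an edge from the label $v$ to strand $i$. We also put
\[
t_{ij}=e^i_\alpha e^j_\alpha,\qquad
\mu^k_\alpha=f_{\alpha\beta\gamma}x^k_\beta y^k_\gamma,\qquad
\mu_\alpha=\sum_k\mu^k_\alpha,\qquad
M_\alpha=\mu_\alpha+\sum_ie^i_\alpha,
\]
where the last sum runs over the top ends of the pattern. From (\ref{eq_STU}) we get
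\begin{equation}
\label{eq_xy}
[x^k_i,y^k_i]=\mu^k_i+t_{ii}.
\end{equation}

By (\ref{eq_STU}) and IHX, a diagram without free ends commutes with the sum of those $\mu^k_\alpha$ and $e^i_\alpha$ which belong to the handles and strands that it uses. We call this \textbf{invariance}. Likewise $[M_\alpha,D_\beta]=f_{\alpha\beta\gamma}D_\gamma$ for a diagram on $\uparrow^n$ with one free end, so $M_\alpha D_\alpha=D_\alpha M_\alpha$. The elements $M_\alpha D_\alpha$ span a two-sided ideal $\mathbf{I}$. The target category for the closed surface is $\Ac:=\Ab/\mathbf{I}$. Doubling, deleting and reversing strands preserve $\mathbf{I}$.

\paragraph*{Note:} Section 3.5 of \cite{Katz} sets $\langle y,x\rangle=1$. We use the sign which agrees with the composition of unordered diagrams there, and with the relation $[x_i,y_i]=-\sum_{j\neq i}t_{ij}$.

\medskip
Let $\mathcal{B}_n$ be the space of diagrams with unordered legs colored by $H$ or by $1,\dots,n$, with no struts, modulo AS, IHX and multilinearity. Put the $y$-labels above the $x$-labels, and attach the $i$-colored legs to strand $i$ by the symmetrization map $\chi$. This gives an isomorphism
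\begin{equation}
\label{eq_PBW}
\mathcal{B}_n\cong\Ab(\uparrow^n)
\end{equation}
(\cite{BarNatan}, Theorem 8, for the strands; \cite{CHM} and \cite{Katz}, Proposition 3.2, for the labels). It respects the coproduct which splits the set of components of a diagram. Thus $\Ab(\uparrow^n)$ is a connected graded Hopf algebra, and its primitive elements are the combinations of connected diagrams.

\subsection{Removing the Last Strand}

\begin{lemma}
\label{lem_last}
For $n\ge0$, adding an empty last strand gives an isomorphism of algebras $\Ab(\uparrow^n)\to\Ac(\uparrow^{n+1})$. Its inverse takes connected diagrams to combinations of connected diagrams.
\end{lemma}
\begin{proof}
Write $e_\alpha=e^{n+1}_\alpha$ and $M_\alpha=M'_\alpha+e_\alpha$. Every diagram on $n+1$ strands has the form $D_{\alpha_1\dots\alpha_m}e_{\alpha_1}\cdots e_{\alpha_m}$, where $D$ does not touch the last strand. Define
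\[
\rho(D_{\alpha_1\dots\alpha_m}e_{\alpha_1}\cdots e_{\alpha_m})
=(-1)^mD_{\alpha_1\dots\alpha_m}M'_{\alpha_m}\cdots M'_{\alpha_1}.
\]
This creates no struts and preserves connectedness. It respects STU on the last strand because $[M'_\alpha,M'_\beta]=f_{\alpha\beta\gamma}M'_\gamma$. It vanishes on $\mathbf{I}$, because the two terms of
\[
D_{\alpha_1\dots\alpha_m\beta}\,e_{\alpha_1}\cdots e_{\alpha_m}(M'_\beta+e_\beta)
\]
have opposite images. So $\rho$ is a left inverse. Modulo $\mathbf{I}$ we may replace $e_{\alpha_m}$ by $-M'_{\alpha_m}$ and move it to the left of the other $e$'s. Repeating this shows that every diagram is equivalent to its image under $\rho$.
\end{proof}

We identify these two algebras from now on. A related statement for $g=1$ is Proposition 5.1 of \cite{Katz}.

\subsection{A Poincar\'e Lemma}

Let $\Sc\subset\Ab(\emptyset)$ be the algebra of diagrams with no legs. It is central, and we treat it as a ring of scalars. For $D\in\Ab(\uparrow)$, let $D^{(i)}\in\Ab(\uparrow^2)$ be $D$ placed on strand $i$.

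\begin{lemma}
\label{lem_poincare}
Let $\delta:H\to\Ab(\uparrow)$ be a linear map with values of degree $r\ge1$. Assume that for all $v\in H$
\begin{equation}
\label{eq_prim}
\Delta\delta(v)=\delta(v)^{(1)}+\delta(v)^{(2)}.
\end{equation}
Then each $\delta(v)$ is a combination of diagrams with exactly one leg on the strand. Assume also that $r\ge2$ and that for all $v,w\in H$
\begin{equation}
\label{eq_closed}
[\delta(v)^{(1)},w_2]+[v_1,\delta(w)^{(2)}]=0.
\end{equation}
Then there are $A\in\mathfrak{sp}(H)\otimes\Sc$ and $F\in\Ab(\emptyset)$, both of degree $r-1$, such that
\[
\delta(v)=(Av)_1+[F,v_1]\qquad\text{for all }v\in H.
\]
Here $A$ is unique and $F$ is unique modulo $\Sc$. If all $\delta(v)$ are primitive, then $A=0$ and $F$ can be chosen primitive.
\end{lemma}
\begin{proof}
We work in $\mathcal{B}_n$ using (\ref{eq_PBW}). There $\Delta$ replaces the color $1$ by $1+2$. Take the part of (\ref{eq_prim}) with $m$ legs colored by numbers, and recolor $2$ by $1$. The left side becomes $2^m$ times the corresponding part of $\delta(v)$, and the right side becomes $2$ times it. So only $m=1$ occurs.

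For the rest of the proof we allow struts. For a diagram $D$, put
\[
\partial^j_wD=\sum_\ell\langle v_\ell,w\rangle\,D|_{\ell\to j},
\]
where $\ell$ runs over the $H$-colored legs, $v_\ell$ is the color of $\ell$, and $\ell$ is recolored by $j$. If $D$ has no struts and no $j$-colored leg, then $[D,w_j]=\partial^j_wD$ by (\ref{eq_STU}). Choose bases $\{h_s\}$ and $\{h^s\}$ of $H$ with $\langle h^s,h_{s'}\rangle=\delta_{ss'}$. If $D$ has $m$ legs colored by $H$ and none colored by $1$, we have Euler's identity
\begin{equation}
\label{eq_euler}
\sum_s(\partial^1_{h_s}D)|_{1\to h^s}=mD.
\end{equation}

Equation (\ref{eq_closed}) says that $\partial^2_w\delta(v)^{(1)}=\partial^1_v\delta(w)^{(2)}$. It is homogeneous in the number of $H$-colored legs, so we may assume that all $\delta(v)$ have $m$ such legs. Put
\[
\tilde F=\frac1{m+1}\sum_s\delta(h_s)|_{1\to h^s}.
\]
We differentiate the new leg and the old legs separately, and use (\ref{eq_closed}) and (\ref{eq_euler}):
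\[
(m+1)\,\partial^2_w\tilde F
=\delta(w)^{(2)}+\sum_s\big(\partial^1_{h_s}\delta(w)^{(2)}\big)|_{1\to h^s}
=(m+1)\,\delta(w)^{(2)}.
\]
Hence $\delta(w)=\partial^1_w\tilde F$.

Write $\tilde F=F+Q$, where $F$ has no struts and each diagram of $Q$ has exactly one. The terms of $\partial^1_w\tilde F$ which contain a strut come from differentiating the legs of $Q$ outside its strut. Their sum is $0$, since $\delta(w)$ has no struts. Euler's identity for those legs shows that $Q$ has no legs outside its strut. So $Q$ is an $\Sc$-combination of struts. For the strut colored by $v$ and $v'$, the operator $\partial^1_w$ gives $\langle v,w\rangle v'_1+\langle v',w\rangle v_1$, and the map $w\mapsto\langle v,w\rangle v'+\langle v',w\rangle v$ belongs to $\mathfrak{sp}(H)$. This gives $A$. If the $\delta(v)$ are primitive, then $\tilde F$ consists of connected diagrams with $r-1\ge1$ trivalent vertices, so $Q=0$.

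Finally, suppose that $(Av)_1+\partial^1_vF=0$ for all $v$. In the second summand the $1$-colored leg is adjacent to a trivalent vertex, and in the first it is not. So both vanish. Hence $A=0$, and $F\in\Sc$ by (\ref{eq_euler}).
\end{proof}

\subsection{The Group $\Gr$}

An invertible element $G\in\Ab(\emptyset)$ can be placed beside any identity pattern, so it acts on the category $\Ab$ by conjugation. An element $\sigma\in\Sp(H\otimes\Sc)$ acts on the labels, its coefficients becoming components without legs. Both actions preserve (\ref{eq_STU}) and fix $\mu_\alpha$. Therefore the group
\[
\Gr:=\Sp(H\otimes\Sc)\ltimes\big(\Ab(\emptyset)^\times/\Sc^\times\big)
\]
acts on $\Ac$ by $D\mapsto\sigma(GDG^{-1})$. This action fixes the diagrams without labels, and commutes with doubling, deleting and reversing strands.

\section{The LMO Functor of the Beaks}
\label{sec_LMO}

In this section we recall the LMO functor for tangles in a thickened surface, describe its values as differential operators, and compute them on the beaks.

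\subsection{The Kontsevich Integral and Doubling}

Fix a Drinfel'd associator $\phi(A,B)$ over $\F$. It satisfies $\phi(B,A)=\phi(A,B)^{-1}$, and $\log\phi$ is a Lie series with no linear term. So $\phi(A,B)=1$ if $A$ and $B$ commute. Moreover, $\phi(A,B)$ does not change if we add to an argument an element which commutes with both $A$ and $B$.

We normalize $Z:q\tilde T\to\mathcal{A}^\partial$ as in \cite{CHM} and \cite{Katz}. Omitting permutations from the notation, we have
\[
Z(a)=\phi(t_{12},t_{23}),\qquad Z(c)=e^{t_{12}/2},\qquad Z(\theta)=e^{t_{11}/2},
\]
where an index may stand for a sum over a group of strands. The cap $Z(d)$ is empty, and the cup $Z(b)$ carries the Kontsevich integral $\nu$ of the unknot.

Consider the antisymmetric matrix $\mathsf{y}_{\alpha\beta}=f_{\alpha\gamma\beta}y_\gamma$, which represents $\ad y$. Then $\tr\mathsf{y}^m$ is the wheel with $m$ legs labeled by $y$. Put
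\[
\Lambda(z)=\frac12\log\frac{\sinh(z/2)}{z/2},\qquad \Omega(y)=\exp\big(\tr\Lambda(\mathsf{y})\big).
\]
The wheels theorem of \cite{BLT} states that $\nu=\chi(\Omega)$.

The next lemma is known (\cite{LM97}, \cite{HM21}). We include the argument to fix the normalization.

\begin{lemma}
\label{lem_double}
There is an invertible $J\in\mathcal{A}^\partial(\downarrow\downarrow)$ such that $Z(\Delta b)=J^{-1}\Delta Z(b)$, and such that for any $K$ in $q\tilde T$ the following hold.
\begin{enumerate}
\item[(a)] If the doubled component joins the bottom to the top, then $Z(\Delta K)=\Delta Z(K)$.
\item[(b)] If both its ends are at the bottom, then $Z(\Delta K)=\Delta Z(K)\,J$, where $J$ is placed at the doubled negative end.
\end{enumerate}
\end{lemma}
\begin{proof}
Cut $K$ into copies of $a^{\pm1}$, $c^{\pm1}$, $\theta^{\pm1}$, $b$ and $d$. On the first three kinds, $Z$ commutes with doubling. Define $J$ and $J'$, on the two downward strands, by $Z(\Delta d)=\Delta Z(d)J$ and $Z(\Delta b)=J'\Delta Z(b)$. By invariance, $J$ and $J'$ slide along a doubled component past all doubled legs. So $Z(\Delta K)$ is $\Delta Z(K)$ with one $J$ for each $d$ and one $J'$ for each $b$ on that component. The relation $(\id\otimes d)\,a\,(b\otimes\id)=\id$ gives $JJ'=1$. The number of $d$'s minus the number of $b$'s on the component is $0$ in case (a) and $1$ in case (b).
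\end{proof}

Let $\kappa=a_{+,-,-}(b\otimes\id_-)$, which goes from $-$ to $+(--)$. Let $\kappa_0$ be the empty diagram on its pattern.

\begin{lemma}
\label{lem_kappa}
$J\,Z(\kappa)=\Delta(\nu)\,\kappa_0\,\nu^{-1}$. Here $J$ and $\Delta(\nu)$ are placed on the pair $(--)$ at the top, and $\nu^{-1}$ is placed at the bottom end.
\end{lemma}
\begin{proof}
The tangles $(\id_+\otimes\kappa)\,b$ and $a_{+,+,(--)}\,\Delta b$ are isotopic. Number the groups $+$, $+$, $(--)$ by $1,2,3$. By invariance, $e^1_\alpha+e^2_\alpha+e^3_\alpha$ annihilates every diagram with empty bottom. So on the space of such diagrams $t_{12}$ acts as $\frac12(t_{33}-t_{11}-t_{22})$, which commutes with $t_{23}$. Hence $\phi(t_{12},t_{23})$ acts as $1$ (compare \cite{Katz}, Lemma 6.3), and
\[
(\id\otimes Z(\kappa))\,Z(b)=J^{-1}\Delta Z(b).
\]
Now $Z(b)$ is a cup carrying $\nu$, and $\Delta Z(b)$ is a double cup carrying $\Delta(\nu)$. Multiply by $J$ and bend the first top end down.
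\end{proof}

\subsection{The LMO Functor}

We follow section 4 of \cite{Katz}, where the construction is written out for $g=1$. For general $g$ one uses the functor of \cite{CHM} in the same way (see also \cite{Nozaki}).

Let $C:(-+)\to(-+)$ be the clasp which represents the identity cobordism in genus $1$. It consists of an upper arc and a lower arc. The lower arc runs from the positive bottom point $q$ to the negative bottom point $p$. Put $h_1=(-+)$ and $h_k=h_{k-1}(-+)$, and call the points of the $k$-th pair $p_k$ and $q_k$. The exterior of $C^{\otimes g}:h_g\to h_g$ is $\Sigma^\partial\times I$. So a tangle in $\Sigma^\partial\times I$, together with $C^{\otimes g}$, forms a \textbf{representing tangle} $K:h_g(\omega_s)\to h_g(\omega_t)$ in $q\tilde T$. It has no surgery components.

Apply $\chi^{-1}$ to $Z(K)$ on each upper arc, and glue the resulting legs to a copy of the normalizing element $\mathsf{T}_1$ of \cite{CHM}. The $k$-th upper arc disappears and legs labeled by $y^k$ appear. We denote the result by $Z^\circ(K)$. This operation touches only the upper arcs. Hence it makes sense for any bottom word, and commutes with composition at the bottom and with doubling of other components. The LMO functor of $K$ is obtained from $Z^\circ(K)$ by applying $\chi^{-1}$ on the lower arcs, which produces legs labeled by $x^k$. Since the functor preserves identities,
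\begin{equation}
\label{eq_E}
Z^\circ(C^{\otimes g})=E,
\end{equation}
where $E$ consists of the $g$ lower arcs, the $k$-th of which carries $e^{y^k}$. We also write $E$ when empty strands are added.

An ordered diagram $F$ acts on diagrams $D$ with $y$-labels, by letting $x^k$ act as $\partial/\partial y^k$. Explicitly, suppose that the $y$-labels of $F$ are above its $x$-labels. Then $F\act D$ is the sum of all ways to glue every $x^k$-leg of $F$ to a $y^k$-leg of $D$, with the pattern of $F$ on top. This is an action by (\ref{eq_STU}). We have
\[
F\act E=\chi\Big(F\sqcup\exp\sum_kx^k_\alpha y^k_\alpha\Big),
\]
where $\chi$ attaches the $x^k$-legs to the $k$-th lower arc. In particular, $F\act E$ determines $F$. The definition of $\LMO$ in \cite{Katz}, section 4.3, can now be written as
\begin{equation}
\label{eq_LMO}
Z^\circ(K)=\LMO(K)\act E.
\end{equation}
From the cited works we take (\ref{eq_E}), and the fact that (\ref{eq_LMO}) defines a functor from tangles in $\Sigma^\partial\times I$ to $\Ab$.

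This functor descends to $\LMO:q\tilde T_g\to\Ac$. Indeed, an isotopy across the missing disk inserts a braid in which one strand $i$ goes around all the other strands and all $p_k,q_k$, and acquires two twists. By lemma \ref{lem_realize} below, its value is conjugate to $\exp(\pm M_\alpha e^i_\alpha)$, which is $1$ modulo $\mathbf{I}$.

By (\ref{eq_E}) and (\ref{eq_LMO}), $\LMO=Z$ on local tangles. By lemma \ref{lem_double}(a), $\LMO$ commutes with doubling a strand of a braid. Like $Z$, it also commutes with deleting and reversing strands.

\subsection{The Beaks}
\label{sub_beaks}

Let $\lambda_k$ be the following braid in $q\tilde T$, which starts at $h_g(++)$ and brings strand $1$ next to the $k$-th pair. First apply $a^{-1}_{h_g,+,+}$. Then, for $l=g,g-1,\dots,k+1$, apply
\[
a^{-1}_{h_{l-1},+,(-+)}\,(\id\otimes c_{(-+),+})\,a_{h_{l-1},(-+),+}.
\]
Finally, if $k>1$, apply $a_{h_{k-1},(-+),+}$. The points $p_k,q_k,1$ now form a subword $(-+)+$. Define
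\begin{align*}
\xi&=(\id\otimes\theta)\,a^{-1}_{-,+,+}\,(\id_-\otimes c_{+,+}^2)\,a_{-,+,+}&&:\ (-+)+\to(-+)+,\\
\eta&=(\id\otimes\theta^{-1})\,c^{-1}_{+,(-+)}\,a_{+,-,+}&&:\ (+-)+\to(-+)+.
\end{align*}
We apply these to the subword, and omit identities on the other points. The \textbf{beaks} $X^k,Y^k\in\Pi$ are given by the representing tangles
\begin{align*}
X^k&=(C^{\otimes g}\otimes\id_{++})\,\lambda_k^{-1}\,\xi\,\lambda_k,\\
Y^k&=\Delta(K_k)\,(\kappa\otimes\id_{++})\,a_{-,+,+}\,\lambda_k,
\qquad K_k:=(C^{\otimes g}\otimes\id_{++})\,\lambda_k^{-1}\,\eta,
\end{align*}
where $\Delta$ doubles the $k$-th lower arc.

In $X^k$ the first strand goes around $q_k$. In $Y^k$ it follows the $k$-th lower arc from $q_k$ to $p_k$, turns up, and crosses back over the pair. So it runs along the meridian and the longitude of the $k$-th handle. These $2g$ loops generate $\pi_1(\Sigma^\partial)$, so the beaks and the twist of the first strand generate $\Pi$. For $g=1$ they are the tangles $X_{+,+}$ and $Y_{+,+}$ of \cite{Katz} (sections 4.4 and 6.2). The twists $\theta^{\pm1}$ give the framings required by the identities (2.1) and (2.2) there.

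Define
\[
L^k_\alpha=\Big(\frac{\mathsf{y}}{e^{\mathsf{y}}-1}\Big)_{\alpha\beta}x^k_\beta,\qquad
R^k_\alpha=-\Big(\frac{\mathsf{y}}{1-e^{-\mathsf{y}}}\Big)_{\alpha\beta}x^k_\beta,
\]
where $\mathsf{y}$ is the matrix of $y^k$. Then $L^k_\alpha+R^k_\alpha=-\mathsf{y}_{\alpha\beta}x^k_\beta=\mu^k_\alpha$. Let $\Omega(L^k)\in\Ab(\emptyset)$ be obtained by attaching $L^k$ to every leg of $\Omega$ and averaging over the orders of these factors. It has no struts, because every component contains a wheel. It is group-like, because attaching trees to legs does not change the set of components.

We say that a diagram $D$ without labels is \textbf{realized} by $F$ if $E\,D=F\act E$. Such an $F$ is unique. If $D$ and $D'$ are realized by $F$ and $F'$, then $EDD'=F\act(ED')=FF'\act E$, so $DD'$ is realized by $FF'$.

\begin{lemma}
\label{lem_realize}
The chords $t_{q_ki}$ and $t_{p_ki}$ are realized by $L^k_i$ and $R^k_i$. The element $\nu$, placed at either $p_k$ or $q_k$, is realized by $\Omega(L^k)$. Moreover, $\Omega(L^k)$ commutes with $L^k_i$ and $R^k_i$.
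\end{lemma}
\begin{proof}
We omit $k$. Write the legs on the lower arc as a word in $e_\alpha$, with the end $q$ on the right. The formula for the derivative of an exponential gives
\[
x_\beta\act e^y
=e^y\,\Big(\frac{e^{\mathsf{y}}-1}{\mathsf{y}}\Big)_{\beta\gamma}e_\gamma
=\Big(\frac{1-e^{-\mathsf{y}}}{\mathsf{y}}\Big)_{\beta\gamma}e_\gamma\,e^y.
\]
Hence $L_\alpha\act e^y=e^ye_\alpha=E\,e^q_\alpha$ and $R_\alpha\act e^y=-e_\alpha e^y=E\,e^p_\alpha$. This proves the first claim. By iteration, $L_{\alpha_1}\cdots L_{\alpha_m}\act e^y=e^ye_{\alpha_1}\cdots e_{\alpha_m}$. So $\Omega(L)\act e^y=e^y\chi(\Omega)=e^y\nu$, and $\nu$ slides along the arc by invariance. The last claim follows from uniqueness, since $\nu$ commutes with the two chords.
\end{proof}

In variables $z_1,\dots,z_g$, put $s_l=z_1+\dots+z_l$ and
\begin{equation}
\label{eq_psi}
\psi_k(z_1,\dots,z_g)=\phi(-s_k,z_k)\prod_{l=k+1}^g\phi(s_{l-1},z_l)^{-1}e^{z_l/2}\phi(-s_l,z_l),
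\end{equation}
with $l$ increasing from left to right. For $g=1$ this equals $1$.

\begin{proposition}
\label{prop_beaks}
Put $\Gamma=\psi_k(\mu^1_1,\dots,\mu^g_1)$ and $T=-\mu^k_1-t_{11}$, and omit the index $k$ from $L$, $R$ and $y$. Then in $\Ac(\uparrow^2)$
\begin{align*}
\LMO(X^k)&=\Gamma^{-1}\,\phi(L_1,T)\,e^{L_1+t_{11}/2}\,\phi(L_1,T)^{-1}\,\Gamma,\\
\LMO(Y^k)&=\Gamma^{-1}\,e^{T/2}\,\phi(R_1,T)\;\Omega(L)\,e^{y_1}\,\Omega(L)^{-1}\;\phi(L_1,T)^{-1}\,\Gamma.
\end{align*}
\end{proposition}
\begin{proof}
For any three groups of strands, $t_{12}+t_{13}+t_{23}$ commutes with each of its terms. So in $\phi(t_{12},t_{23})$ we may replace $t_{12}$ by $-t_{13}-t_{23}$, or $t_{23}$ by $-t_{12}-t_{13}$. With $z_l=t_{p_l1}+t_{q_l1}$ this gives
\[
Z(\lambda_k)=\psi_k(z_1,\dots,z_g)\,\phi(s_g,t_{12})^{-1}.
\]
By lemma \ref{lem_realize}, this is realized by $\Gamma'=\Gamma\,\phi(\mu_1,t_{12})^{-1}$. Modulo $\mathbf{I}$ we have $\mu_1=-t_{11}-t_{12}$, and therefore $\Gamma'=\Gamma$.

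Write $p=p_k$, $q=q_k$ and $\tau=-t_{p1}-t_{q1}-t_{11}$. Then $\tau$ is realized by $T$. The same replacements give
\begin{gather*}
Z(a_{-,+,+})=\phi(t_{pq},t_{q1})=\phi(t_{q1},\tau)^{-1},\\
Z(\xi)=\phi(t_{q1},\tau)\,e^{t_{q1}+t_{11}/2}\,\phi(t_{q1},\tau)^{-1},\qquad
Z(\eta)=e^{\tau/2}\phi(t_{p1},\tau).
\end{gather*}
Since $Z^\circ(X^k)=E\,Z(\lambda_k)^{-1}Z(\xi)Z(\lambda_k)$, the first formula follows.

For the second, let $\nu_p$ denote $\nu$ placed at $p$. Lemmas \ref{lem_double}(b) and \ref{lem_kappa} give
\[
Z^\circ(Y^k)=\Delta\big(Z^\circ(K_k)\,\nu_p\big)\cdot(\kappa_0\otimes\id_{++})\cdot\nu_p^{-1}\,Z(a_{-,+,+})\,Z(\lambda_k).
\]
Here $Z^\circ(K_k)\,\nu_p=E\,Z(\lambda_k)^{-1}Z(\eta)\,\nu_p=F\act E$, where
\[
F=\Gamma'^{-1}e^{T/2}\phi(R_1,T)\,\Omega(L).
\]
The diagram $F$ has no legs on the arcs, so $\Delta(F\act E)=F\act\Delta E$. In $\Delta E$ each of the two copies of the $k$-th arc carries $e^y$. Composition with $\kappa_0\otimes\id_{++}$ turns the outer copy into the initial part of strand $1$. Thus
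\[
\Delta E\cdot(\kappa_0\otimes\id_{++})=e^{y_1}\act E.
\]
The remaining factor $\nu_p^{-1}Z(a_{-,+,+})Z(\lambda_k)$ is realized by $\Omega(L)^{-1}\phi(L_1,T)^{-1}\Gamma'$. Hence $\LMO(Y^k)=F\,e^{y_1}\,\Omega(L)^{-1}\phi(L_1,T)^{-1}\Gamma'$, as required.
\end{proof}

In particular, for every $\gamma\in\Pi$ the element $\LMO(\gamma)\in\Ab(\uparrow)$ is group-like, and
\begin{equation}
\label{eq_leading}
\LMO(\gamma)=1+[\gamma]_1+O(2).
\end{equation}

\section{The Lie Algebras $\tf_{g,n}$ and their Embeddings}
\label{sec_t}

Associators take their values in the Lie algebras of infinitesimal framed braids. In this section we determine the kernel of the map from these algebras to Jacobi diagrams.

\begin{definition} (\cite{ET}, Definition 2.2.)
The graded Lie algebra $\tf_{g,n}$ has generators $v_i$ of degree $1$, linear in $v\in H$, and $t_{ij}=t_{ji}$ of degree $2$, for $1\le i,j\le n$. The $t_{ii}$ are central. The other relations, for distinct $i,j,i',j'$, are
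\begin{gather*}
[t_{ij},t_{i'j'}]=[t_{ij},t_{ii'}+t_{ji'}]=0,\qquad
[v_{i'},t_{ij}]=[v_i+v_j,t_{ij}]=0,\\
[v_i,w_j]=\langle v,w\rangle t_{ij},\qquad
\sum_k[x^k_i,y^k_i]+\sum_{j\ne i}t_{ij}=(g-1)t_{ii}.
\end{gather*}
Its degree completion is $\htf_{g,n}$.
\end{definition}

The algebra $\tf_{1,n}$ is the direct sum of the algebra $\mathbf{t}_{1,n}$ of \cite{Katz} and the span of the $t_{ii}$. Doubling replaces each occurrence of an index by the sum over its two copies. Deleting kills the generators which contain that index.

Sending each generator to the diagram of the same name defines a homomorphism $u:U\htf_{g,n}\to\Ac(\uparrow^n)$. Indeed, the last relation follows from (\ref{eq_xy}) and $M_\alpha e^i_\alpha\in\mathbf{I}$, and the others follow from (\ref{eq_STU}). The map $u$ commutes with doubling and deleting.

\begin{theorem}
\label{thm_u}
Let $n\ge1$. If $g\ge2$, then $u$ is injective. If $g=1$, the kernel of $u$ on $\htf_{1,n}$ is spanned by $\sum_ix_i$ and $\sum_iy_i$, and its kernel on $U\htf_{1,n}$ is the ideal they generate.
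\end{theorem}

Let $\mathfrak{k}_n\subset\tf_{g,n}$ be the subalgebra generated by all $v_1$ and all $t_{1j}$.

\begin{lemma}
\label{lem_free}
For $n\ge2$, the subalgebra $\mathfrak{k}_n$ is the kernel of $\varepsilon_1:\tf_{g,n}\to\tf_{g,n-1}$. It is the direct sum of $\F t_{11}$ and the free Lie algebra on the $x^k_1$, the $y^k_1$ and $t_{12},\dots,t_{1,n-1}$. The map $u$ is injective on it.
\end{lemma}
\begin{proof}
Let $1,i,j$ be distinct. The only brackets of the other generators with the generators of $\mathfrak{k}_n$ which may be non-zero are
\[
[w_j,v_1]=\langle w,v\rangle t_{1j},\qquad
[w_j,t_{1j}]=-[w_1,t_{1j}],\qquad
[t_{ij},t_{1j}]=-[t_{1i},t_{1j}].
\]
So $\mathfrak{k}_n$ is an ideal, and the quotient has the presentation of $\tf_{g,n-1}$. By the last relation, the generator $t_{1n}$ of $\mathfrak{k}_n$ is redundant.

It remains to show that $u(Q+ct_{11})\ne0$, where $Q$ is a Lie polynomial in the listed elements, $c\in\F$ and $(Q,c)\neq(0,0)$. By lemma \ref{lem_last} we may work in $\Ab(\uparrow^{n-1})$. Apply the weight system of $\mathfrak{gl}_N$ with the trace form, and put the vector representation on strand $1$. It takes values in $N\times N$ matrices over
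\[
\mathrm{Weyl}(H\otimes\mathfrak{gl}_N)\otimes U(\mathfrak{gl}_N)^{\otimes(n-2)}.
\]
Filter this algebra by the degree in its generators. The associated graded algebra is a polynomial ring, and the symbols of the listed elements are independent generic matrices. The element $t_{11}$ becomes the scalar $N$, which settles the case $Q=0$.

If $Q\ne0$, let $m\ge1$ be the length of its longest words. The symbol of order $m$ of $Q+ct_{11}$ is the part of $Q$ of length $m$, evaluated on generic matrices. It is non-zero for $N>m$, because $N\times N$ matrices satisfy no polynomial identity of degree less than $2N$.
\end{proof}

\begin{proof}[Proof of theorem \ref{thm_u}]
We begin with the Lie algebra for $n=1$. Let $z$ be homogeneous with $u(z)=0$. Then $u(\Delta z)=0$, so $[\Delta z,\mathfrak{k}_2]$ lies in $\mathfrak{k}_2\cap\ker u=0$. The map $\varepsilon_2$ sends $\Delta z$ to $z$ and $\mathfrak{k}_2$ onto $\tf_{g,1}$. Hence $z$ is central.

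For $g\ge2$, the quotient of the free Lie algebra on $H$ by the relation $\sum_k[x^k,y^k]=0$ has trivial center (\cite{AK}). So $z$ is a multiple of $t_{11}$. For $g=1$ the same holds if $\deg z>1$, since $\tf_{1,1}$ is spanned by $x_1,y_1,t_{11}$. But by lemma \ref{lem_free}
\[
[\Delta t_{11},x^1_1]=2[t_{12},x^1_1]=-2\sum_k[[x^k_1,y^k_1],x^1_1]\ne0,
\]
so $z=0$ in both cases. Thus for $n=1$ the kernel is $0$ if $g\ge2$, and has dimension at most $2$ if $g=1$.

By lemma \ref{lem_free}, $\varepsilon_1$ embeds the kernel for $n$ strands into the kernel for $n-1$ strands. So the same bounds hold for all $n$. For $g=1$ and $v\in\{x,y\}$, the tripod $\mu_\alpha v_\alpha$ has two equal labels and vanishes by AS. Hence $u(\sum_iv_i)=M_\alpha v_\alpha=0$. This determines the kernel on the Lie algebra.

By lemma \ref{lem_last}, $u(\tf_{g,n})$ consists of primitive elements of $\Ab(\uparrow^{n-1})$. By the Milnor--Moore theorem its enveloping algebra embeds there, which gives the statements about $U\htf_{g,n}$.
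\end{proof}

\begin{remark}
\label{rem_H3}
In particular, for $g=1$ and every $n$, the map $u$ is injective on the subalgebra generated by the $x_i,y_i$ with $i<n$. Theorem 5.4 of \cite{Katz} asserts, for $n=2,3$, that it stays injective modulo the homotopy relation $H_n$. This fails for $n=3$. The element $[t_{12},[t_{12},x_1]]$ is non-zero by lemma \ref{lem_free}, and its image is
\[
x_\beta f_{\alpha\beta\gamma}\big(f_{\delta\gamma\epsilon}\,e^1_\epsilon e^2_\delta e^2_\alpha+f_{\delta\alpha\epsilon}\,e^1_\gamma e^1_\delta e^2_\epsilon\big).
\]
Both terms are trees with two legs on one strand, so they lie in $H_3$ (\cite{Katz}, Remark 5.2). We do not use that theorem.
\end{remark}

\section{Associators and the LMO Functor}
\label{sec_main}

We now define the functors that we classify, state the main results, and prove them.

\subsection{Expansions and Associators}

\begin{definition}
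An \textbf{expansion} over $\phi$ is a functor $\zeta:qB_g\to\Ac$ which sends each braid to an element over its own pattern, equals $Z$ on local braids, and commutes with doubling.

An \textbf{associator of genus $g$} over $\phi$ assigns to each braid $\beta\in qB_g$ with $n$ strands an element $e(\beta)\in\exp(\htf_{g,n})\rtimes S_n$ over the permutation of $\beta$. It must be multiplicative, be given on local braids by the same formulas as $Z$, and commute with doubling and deleting.
\end{definition}

We saw in section \ref{sec_LMO} that $\LMO$ is an expansion. If $e$ is an associator, then $u\circ e$ is an expansion. The associators of \cite{Gonzalez} and \cite{ET} with coupling constant $1$ are morphisms of modules over the operad of framed braids, so they satisfy our definition. Humbert's functor of an elliptic associator also restricts to an expansion, since it is defined on cabled beaks by cabling.

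\begin{theorem}
\label{thm_rigid}
For every $g\ge1$ and every $\phi$, the group $\Gr$ acts freely and transitively on the set of expansions over $\phi$. That is, every expansion has the form
\[
\zeta=\sigma\big(G\cdot\LMO\cdot G^{-1}\big)
\]
for a unique $(\sigma,G)\in\Gr$. If $\zeta=u\circ e$ for an associator $e$, then $\sigma\in\Sp(H)$ and $G$ can be chosen group-like.
\end{theorem}

The right side is defined on all tangles. It follows that $\zeta$ extends to a functor $Z_\zeta:q\tilde T_g\to\Ac$ which equals $Z$ on local tangles and commutes with reversing strands of braids. By lemma \ref{lem_braids}(c), this extension is unique. We write $Z_e$ for $Z_{u\circ e}$. For an elliptic associator, uniqueness shows that this is Humbert's invariant.

Next we find $(\sigma,G)$ for the associator of Enriquez. In the completed free Lie algebra on $A,B$, put $\tilde A=\frac{\ad B}{e^{\ad B}-1}(A)$. The pair $e(\phi)$ is given by
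\begin{align*}
X_\phi(A,B)&=\phi(\tilde A,[B,A])\,e^{\tilde A}\,\phi(\tilde A,[B,A])^{-1},\\
Y_\phi(A,B)&=e^{[B,A]/2}\,\phi(-\tilde A-[B,A],[B,A])\,e^B\,\phi(\tilde A,[B,A])^{-1}.
\end{align*}
With $\psi_k$ as in (\ref{eq_psi}), put $\Psi_k=\psi_k([x^1_1,y^1_1],\dots,[x^g_1,y^g_1])$ and define elements of $\exp(\htf_{g,2})$ by
\[
X^k_\phi=\Psi_k^{-1}X_\phi(x^k_1,y^k_1)\Psi_k,\qquad
Y^k_\phi=\Psi_k^{-1}Y_\phi(x^k_1,y^k_1)\Psi_k.
\]
Finally, put
\[
W=\prod_{k=1}^g\Omega(y^k)\,\Omega(L^k)^{-1}\in\Ab(\emptyset).
\]

\begin{theorem}
\label{thm_exact}
For every $g\ge1$ and every $\phi$ we have, in $\Ac(\uparrow^2)$,
\[
u(X^k_\phi)=W\,\LMO(X^k)\,W^{-1},\qquad
u(Y^k_\phi)=W\,\LMO(Y^k)\,W^{-1}.
\]
The elements $X^k_\phi,Y^k_\phi$ are the values on the beaks of a unique associator $e_g(\phi)$ of genus $g$, with $e_1(\phi)=e(\phi)$. For every tangle $K$ in $\Sigma\times I$,
\[
Z_{e_g(\phi)}(K)=W\,\LMO(K)\,W^{-1}.
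\]
\end{theorem}

\begin{corollary}
\label{cor_links}
Let $e$ and $e'$ be associators of genus $g$, over Drinfel'd associators which may be different. There is $(\sigma,G)\in\Gr$ such that $Z_{e'}(K)=\sigma(G\,Z_e(K)\,G^{-1})$ for all framed oriented links $K$ in $\Sigma\times I$.
\end{corollary}

\begin{remark}
Every diagram in $\log W$ is connected and has a loop. So conjugation by $W$ does not change the values of the beaks modulo the homotopy relation, and for $g=1$ we recover Theorem 6.2 of \cite{Katz}. By theorem \ref{thm_rigid}, $W$ is the only possible conjugating element, up to $\Sc^\times$. Its term of degree $2$ is
\[
\frac1{48}\sum_k\big(\tr(\ad y^k)^2-\tr(\ad x^k)^2\big),
\]
so on the beaks the two invariants first differ in degree $3$.
\end{remark}

\begin{remark}
The doubling axiom cannot be dropped from theorem \ref{thm_rigid}. Take a non-zero linear form $\ell$ on $H$, and multiply $\LMO(\beta)$ by $\exp\sum_i\ell([\beta_i])t_{ii}$, where $[\beta_i]$ is the class of the $i$-th strand. This functor equals $Z$ on local braids. It does not commute with doubling, so it is not in the $\Gr$-orbit of $\LMO$.
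\end{remark}

\subsection{Proof of Theorem \ref{thm_rigid}}

Write $\zeta_0=\LMO$, and let $\zeta$ be any expansion. By lemma \ref{lem_last}, we regard their values on $P_2$ and $P_3$ as elements of $\Ab(\uparrow)$ and $\Ab(\uparrow^2)$. For $\gamma\in\Pi$, define three pure braids on the word $(++)+$ by
\[
\gamma^{(12)}=\Delta_1\gamma,\qquad
\gamma^{(1)}=a^{-1}(\Delta_2\gamma)\,a,\qquad
\gamma^{(2)}=(c\otimes\id)^{-1}\gamma^{(1)}(c\otimes\id).
\]
Then $\zeta(\gamma^{(12)})=\Delta\zeta(\gamma)$. Also, $\zeta(\gamma^{(i)})$ is the conjugate of $\zeta(\gamma)^{(i)}$ by an element $1+O(2)$ which depends only on $\phi$ and $i$. The images of the three braids in $\pi_1(\Sigma)^3$ are $(\gamma,\gamma,1)$, $(\gamma,1,1)$ and $(1,\gamma,1)$. Hence for $\gamma,\gamma'\in\Pi$
\begin{equation}
\label{eq_modN}
\gamma^{(12)}\equiv\gamma^{(1)}\gamma^{(2)},\qquad
\gamma^{(1)}\gamma'^{(2)}\equiv\gamma'^{(2)}\gamma^{(1)}\qquad\text{modulo }N_3.
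\end{equation}
These are the only relations that we need.

\paragraph*{Degree $0$.}
The constant term of $\zeta$ is a character of $P_n$, and it is trivial on $N_n$ by lemma \ref{lem_braids}(a). It takes the same value on $\gamma$, $\gamma^{(12)}$, $\gamma^{(1)}$ and $\gamma^{(2)}$. By (\ref{eq_modN}) this value equals its square, so it is $1$.

\paragraph*{The first difference.}
Suppose that $\zeta=\zeta_0+O(r)$ on $\Pi$, for some $r\ge1$. By lemma \ref{lem_braids}(b), the same holds on all braids with at least $2$ strands. It also holds on one strand, because $\varepsilon_1\Delta_1=\id$ on diagrams.

For a pure braid $\beta$, let $\delta(\beta)$ be the term of degree $r$ of $\zeta(\beta)-\zeta_0(\beta)$. Then $\delta(\beta\beta')=\delta(\beta)+\delta(\beta')$. If $\beta'$ is a local pure braid, then $Z(\beta')-1=O(2)$ and
\[
\zeta(\beta\beta'\beta^{-1})=1+\zeta(\beta)\,(Z(\beta')-1)\,\zeta(\beta)^{-1},
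\]
and likewise for $\zeta_0$. So lemma \ref{lem_braids}(a) gives
\begin{equation}
\label{eq_onN}
\zeta(\beta)=1+O(2),\qquad\zeta(\beta)=\zeta_0(\beta)+O(r+2)\qquad\text{for all }\beta\in N_n.
\end{equation}
In particular $\delta$ vanishes on $N_n$. Therefore its restriction to $\Pi$ factors through a linear map $\delta:H\to\Ab(\uparrow)$. The first relation in (\ref{eq_modN}) says that this map satisfies (\ref{eq_prim}).

Now let $v=[\gamma]$ and $w=[\gamma']$. Write the second relation as $\gamma^{(1)}\gamma'^{(2)}=\beta\,\gamma'^{(2)}\gamma^{(1)}$, with $\beta\in N_3$. Then
\[
[\zeta(\gamma^{(1)}),\zeta(\gamma'^{(2)})]=(\zeta(\beta)-1)\,\zeta(\gamma'^{(2)}\gamma^{(1)}),
\]
and likewise for $\zeta_0$. By (\ref{eq_onN}) the two right sides differ by $O(r+2)$. Hence
\begin{equation}
\label{eq_comm}
[\zeta(\gamma^{(1)}),\zeta(\gamma'^{(2)})]=[\zeta_0(\gamma^{(1)}),\zeta_0(\gamma'^{(2)})]+O(r+2).
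\end{equation}

\paragraph*{Degree $1$.}
Let $r=1$. By lemma \ref{lem_poincare}, the diagrams of $\delta(v)$ have one leg on the strand, so they have no trivalent vertex. Together with (\ref{eq_leading}), this gives $\zeta(\gamma)=1+(\sigma v)_1+O(2)$ for some linear map $\sigma:H\to H$. The term of degree $2$ of (\ref{eq_comm}) is
\[
\langle\sigma v,\sigma w\rangle t_{12}=\langle v,w\rangle t_{12}.
\]
So $\sigma\in\Sp(H)$. After replacing $\zeta$ by $\sigma^{-1}\zeta$, we may assume that $r\ge2$.

\paragraph*{Higher degrees.}
For $r\ge2$, the term of degree $r+1$ of (\ref{eq_comm}) is exactly (\ref{eq_closed}). By lemma \ref{lem_poincare}, $\delta(v)=(Av)_1+[F,v_1]$ with $A$ and $F$ of degree $r-1$. The element $(e^{-A},e^{-F})\in\Gr$ changes $\zeta(\gamma)=1+v_1+O(2)$ by
\[
-(Av)_1-[F,v_1]+O(r+1).
\]
So it takes $\zeta$ to an expansion which equals $\zeta_0+O(r+1)$. The correction at step $r$ is $1+O(r-1)$, so the product of all the corrections converges in $\Gr$. It takes $\zeta$ to $\zeta_0$, which proves transitivity.

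If $\zeta=u\circ e$, then $\zeta$ and $\zeta_0$ are both group-like on $\Pi$. The first difference of two group-like elements is primitive. By lemma \ref{lem_poincare}, we may take $A=0$ and $F$ primitive. The corrected expansion is again group-like on $\Pi$, so this holds at every step. Hence $\sigma\in\Sp(H)$ and $G$ is group-like.

\paragraph*{Freeness.}
Suppose that $(\sigma,G)$ fixes $\zeta_0$. By (\ref{eq_leading}), $\sigma=1+O(1)$. Multiplying by an element of $\Sc^\times$, we may assume that the part of $G\in\mathcal{B}_0$ without legs is $1$. Suppose that
\[
\sigma=1+A+O(r),\qquad G=1+F+O(r),
\]
where $A$ and $F$ have degree $r-1\ge1$. The term of degree $r$ of $\sigma(G\zeta_0(\gamma)G^{-1})-\zeta_0(\gamma)$ is $(Av)_1+[F,v_1]$, and it vanishes. By lemma \ref{lem_poincare}, $A=0$ and $F\in\Sc$, so $F=0$ by our normalization. By induction $(\sigma,G)=(1,1)$. \qed

\subsection{Proof of Theorem \ref{thm_exact}}

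We need one more lemma. The first half of its proof is the calculation of \cite{Katz}, Lemma 6.5. The second half identifies the terms which are discarded there as a derivative of the wheels.

\begin{lemma}
\label{lem_wheels}
Omit the index $k$, and put $\tilde x_1=\frac{\ad y_1}{e^{\ad y_1}-1}(x_1)$. Then
\[
u(\tilde x_1)=\Omega(y)\,\big(L_1+\tfrac12t_{11}\big)\,\Omega(y)^{-1}.
\]
\end{lemma}
\begin{proof}
For a power series $\varphi(z)$, put
\[
V(\varphi)=\varphi(\mathsf{y})_{\alpha\beta}\,x_\beta\,e^1_\alpha,\qquad
Q(\varphi)=\varphi(\mathsf{y})_{\alpha\beta}\,e^1_\alpha e^1_\beta.
\]
Thus $V(1)=x_1$ and $Q(1)=t_{11}$. From (\ref{eq_STU}) we get $[y_1,e^1_\alpha]=\mathsf{y}_{\gamma\alpha}e^1_\gamma$, and then
\[
[y_1,V(\varphi)]=V(z\varphi)-Q(\varphi),\qquad
[y_1,Q(\varphi)]=Q(z\varphi)-Q(\varphi z)=0.
\]
So $(\ad y_1)^m(x_1)=V(z^m)-Q(z^{m-1})$ for $m\ge1$. Since $\frac z{e^z-1}=1+z\big(-\frac12+2\Lambda'(z)\big)$, we obtain
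\begin{equation}
\label{eq_tilde}
u(\tilde x_1)=L_1+\tfrac12t_{11}-Q(2\Lambda').
\end{equation}

The series $\Lambda'$ is odd, so the matrix $\Lambda'(\mathsf{y})$ is antisymmetric. By (\ref{eq_STU}),
\[
Q(2\Lambda')=\Lambda'(\mathsf{y})_{\alpha\beta}f_{\alpha\beta\gamma}e^1_\gamma=[x_1,\tr\Lambda(\mathsf{y})].
\]
This element has no $x$-labels, so it commutes with $\Omega(y)$. Therefore $\Omega(y)^{-1}x_1\Omega(y)=x_1+Q(2\Lambda')$. Both $\Omega(y)$ and $Q(2\Lambda')$ commute with $y_1$, so
\[
\Omega(y)^{-1}u(\tilde x_1)\,\Omega(y)
=\frac{\ad y_1}{e^{\ad y_1}-1}\big(x_1+Q(2\Lambda')\big)
=u(\tilde x_1)+Q(2\Lambda').
\]
By (\ref{eq_tilde}) this equals $L_1+\frac12t_{11}$.
\end{proof}

\begin{proof}[Proof of theorem \ref{thm_exact}]
We conjugate the formulas of proposition \ref{prop_beaks} by $W$. By invariance, every $\Omega(y^l)$ and $\Omega(L^l)$ commutes with $\mu^1_1,\dots,\mu^g_1$, and hence with $\Gamma$ and $T$. For $l\ne k$ they commute with all the other factors too. So only the $k$-th factor of $W$ matters, and we omit the index $k$.

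By lemma \ref{lem_realize}, $\Omega(L)$ commutes with $L_1$ and $R_1$. So conjugation by $\Omega(L)^{-1}$ fixes $\LMO(X^k)$, and in $\LMO(Y^k)$ it replaces $\Omega(L)e^{y_1}\Omega(L)^{-1}$ by $e^{y_1}$.

Since $t_{11}$ is central, inside $\phi$ we may replace $L_1$ by $L_1+\frac12t_{11}$, and $R_1$ by
\[
R_1+\tfrac12t_{11}=-\big(L_1+\tfrac12t_{11}\big)-T.
\]
Conjugation by $\Omega(y)$ fixes $y_1$, and by lemma \ref{lem_wheels} it takes $L_1+\frac12t_{11}$ to $u(\tilde x_1)$. By (\ref{eq_xy}) we have $T=u([y_1,x_1])$. By the same identity, $u(\Psi_k)$ is $\Gamma$ times the exponential of a multiple of $t_{11}$, and this central factor cancels. We have obtained $u(X^k_\phi)$ and $u(Y^k_\phi)$, which proves the first claim.

Let $\zeta=W\,\LMO\,W^{-1}$. It is an expansion which commutes with deleting strands. Let
\[
\mathrm{ab}:\exp(\htf_{g,n})\rtimes S_n\to H^n\rtimes S_n
\]
be the homomorphism which keeps the terms of degree $1$ and the permutation. The pair $(u,\mathrm{ab})$ is injective for every $g\ge1$, by theorem \ref{thm_u}. A braid $\beta$ has a class $[\beta]\in H^n\rtimes S_n$, given by the homology classes of its strands and its permutation.

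The pair $(\zeta(\beta),[\beta])$ lies in the image of $(u,\mathrm{ab})$ when $\beta$ is local. By the first claim, it also does when $\beta$ is a beak. This property is preserved by products, inverses, doubling and deleting. By lemma \ref{lem_braids}(b), these operations produce all braids. Let $e_g(\phi)(\beta)$ be the preimage. By injectivity it satisfies the axioms of an associator, and by the same generation statement it is determined by its values on the beaks. For $g=1$ we have $\Psi_1=1$, so these values are the pair $e(\phi)$.

Finally, $Z_{e_g(\phi)}$ and $W\,\LMO\,W^{-1}$ agree on local tangles and on braids with arbitrarily oriented strands. By lemma \ref{lem_braids}(c) they agree on all tangles.
\end{proof}

\subsection{Proof of Corollary \ref{cor_links}}

Let $e$ and $e'$ lie over $\phi$ and $\phi'$, with Kontsevich integrals $Z$ and $Z'$. By Theorems 7 and 8 of \cite{LM96}, the two associators differ by a symmetric twist $F\in\mathcal{A}^\partial(\uparrow^2)$, and
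\begin{equation}
\label{eq_twist}
Z'(K)=F_{\omega_t}Z(K)F_{\omega_s}^{-1}\qquad\text{for all }K\in q\tilde T(\omega_s,\omega_t).
\end{equation}
Here $F_\emptyset=F_+=1$, the element $F_-$ is chosen so that (\ref{eq_twist}) holds for the cap $d$, and $F_{\omega\omega'}$ is the product of $F_\omega\otimes F_{\omega'}$ with the cabling of $F$ by $\omega$ and $\omega'$.

Consider the functor $K\mapsto F_{\omega_t}Z_e(K)F_{\omega_s}^{-1}$ on $q\tilde T_g$. It equals $Z'$ on local tangles. Doubling a positive letter of $\omega$ replaces $F_\omega$ by its double, times a copy of $F$ on the two new strands. For a doubled braid, this copy slides along the two parallel strands and cancels its inverse at the other end. In the same way, $F_-$ cancels along a reversed strand. So the functor is $Z_\zeta$ for an expansion $\zeta$ over $\phi'$.

By theorem \ref{thm_rigid}, some element of $\Gr$ takes $Z_\zeta$ to $Z_{e'}$. On links $Z_\zeta=Z_e$, because $F_\emptyset=1$. \qed

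\end{document}
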